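\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\Ah}{\widehat A}
\newcommand{\Rh}{\widehat R}
\newcommand{\Cb}{\overline C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\mathbf{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
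\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Framed $E_2$-coalgebras from the neighborhood of infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera, Takeda and Wang defined a loop coproduct on the reduced Hochschild homology of a smooth connective Calabi--Yau category. Under a symmetry assumption, they proved it cocommutative and coassociative in dimension $n\ge3$. We lift this theorem to chains. In characteristic zero and for all $n\ge 3$, a circle-equivariant trivialization of the Chern character of the diagonal, modulo classes of low degree, makes the reduced Hochschild complex a framed $E_2$-coalgebra. Over any commutative ring, and without equivariance, we obtain an $A_\infty$-coalgebra for $n\ge3$ and an $E_2$-coalgebra for $n\geq 4$. The operations are restricted from the Hochschild cochains of the formal punctured neighborhood of infinity. Examples show that the assumptions on dimension, connectivity, equivariance and characteristic are all needed.
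\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The loop product of string topology is the first operation of a framed $E_2$-algebra, and this algebra exists on the Hochschild complex of any smooth Calabi--Yau (CY) category \cite{BR}. The Goresky--Hingston coproduct \cite{GH} is a secondary operation and depends on a further choice. In this article we prove the corresponding chain-level theorem for the coproduct.

\subsection{Motivation}
Let $A$ be a smooth CY dg category of dimension $n$, with Hochschild complex $C=C_*(A,A)$. Its diagonal bimodule has a Chern character $E\in C\otimes C$. From a trivialization $H$ of $E$ modulo a subcomplex $W$, Rivera, Takeda and Wang \cite{RTW} construct a map $\lambda_H\colon C\to\Cb\otimes\Cb$ of degree $1-n$, where $\Cb=C/W$. Their main theorem \cite[Theorems 1.5 and 6.13]{RTW} says that $\lambda_H$ makes $H_*(\Cb)$ a cocommutative and coassociative coalgebra. It assumes that the ground ring is a field, that $A$ is connective, that $n\ge3$, and that $H$ is balanced and ``$\alpha$-symmetric''.

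That theorem concerns homology and does not involve the circle action. For the path category of a manifold, the same authors conjecture that the coproduct is part of a BV coalgebra which lifts to a framed $E_2$-coalgebra on chains. We ask whether this is true for general CY categories, where no geometry is available.

\subsection{Summary of results}
We need no symmetry assumption on $H$, because we use a cocommutative version $\nu_H$ of $\lambda_H$. If $2$ is invertible, then
\[ \nu_H=\tfrac12(\lambda_H+\sigma\lambda_H), \]
where $\sigma$ exchanges the factors of $(\Sigma^{n-1}\Cb)^{\otimes2}$. In particular $\nu_H=\lambda_H$ under the hypotheses of the theorem just quoted. If $2$ is not invertible, $\nu_H$ differs from $\lambda_H$ by an inner term (Corollary \ref{cor:nu}).

The class $E$ lifts canonically to negative cyclic homology, and we call $H$ \emph{cyclic} if it trivializes this lift (Definition \ref{def:triv}). We call $H$ \emph{balanced} if $\nu_H$ is nullhomotopic on $W$. When $2$ is invertible, this follows from the condition of the same name in \cite{RTW}. We say that $W$ has \emph{amplitude} $\le d$ if it is quasi-isomorphic to a complex of projective modules in degrees $0,\dots,d$. For connective $A$, amplitude $\le n-2$ forces $H$ to be balanced, for degree reasons.

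Let $\Rh$ be the Hochschild cochain algebra of the formal punctured neighborhood of infinity of $A$ (Section \ref{sec:infinity}). A trivialization gives a map
\[ \iota_H\colon N=(\Sigma^{n-1}\Cb)^\vee\longrightarrow\Rh . \]
We call a coalgebra structure on $\Sigma^{n-1}\Cb$ \emph{induced from infinity} if it comes with an enhancement of $\iota_H$ to a morphism of algebras. Its coproduct is then induced by $\nu_H$. This requirement gives meaning to the higher operations: over a field, one could otherwise set them to zero on a formal model.

\begin{theorem}\label{thm:main}
Let $A$ be a smooth connective CY dg category of dimension $n\ge3$ over a commutative $\mathbb Q$-algebra. Let $H$ be a balanced cyclic trivialization of $E$ onto a complex $W$ of amplitude $\le 2n-5$. Then $\Sigma^{n-1}\Cb$ has a framed $E_2$-coalgebra structure induced from infinity, with coproduct $\nu_H$ and with the circle action of Connes. If $n\ge4$ and $W$ has amplitude $\le n-3$, this structure is unique up to equivalence.
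\end{theorem}

For categories built from finitely many cells, a suitable trivialization always exists.

\begin{corollary}\label{cor:finite}
Let $A$ be a connective CY dg category of dimension $n\ge3$ over a field of characteristic zero. Suppose that its diagonal bimodule is a finite iterated extension of shifts of representable bimodules. Then its Hochschild complex modulo the span of the identity morphisms, shifted by $n-1$, is a framed $E_2$-coalgebra induced from infinity.
\end{corollary}

This applies to Ginzburg dg algebras and to the $n$-CY completions of finite quivers \cite{Ke}. Without the assumptions on characteristic and equivariance, the following remains true.

\begin{theorem}\label{thm:ring}
Let $A$ be a smooth connective dg category over a commutative ring $\kk$, with a weak CY structure of dimension $n$. Let $H$ be any trivialization of $E$ onto $W$.
\begin{enumerate}
\item Let $m\in\{1,2\}$. If $n\ge m+2$ and $W$ has amplitude $\le n-m-1$, then $\Sigma^{n-1}\Cb$ has an $E_m$-coalgebra structure induced from infinity. It is unique up to equivalence if $n\ge m+3$ and $W$ has amplitude $\le n-m-2$.
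\item Suppose that $\kk$ is a field, $A$ is CY, $n\ge3$, $H$ is cyclic and balanced, and $H_*(W)\to H_*(C)$ is injective. Then $\nu_H$ and the Connes operator make $H_*(\Sigma^{n-1}\Cb)$ a BV coalgebra. No bound on the amplitude of $W$ is needed.
\end{enumerate}
\end{theorem}

One might hope that Theorem \ref{thm:main} holds for all CY categories, trivializations and fields. It does not.

\begin{theorem}\label{thm:sharp}
Each of the following occurs for a smooth CY algebra with $W=0$.
\begin{enumerate}
\item In characteristic zero, $H$ is cyclic but $\nu_H$ is not coassociative on homology. This happens for a connective algebra with $n=2$, and for a non-connective one in every even dimension $n\ge4$.
\item In characteristic zero, $A$ is connective and $n=3$, but $\nu_H$ violates the BV relation and $\iota_H$ underlies no morphism of $E_2$-algebras.
\item In any prescribed characteristic $p>0$ and dimension $n\ge3$, $A$ is connective and $H$ is cyclic, but the equivariant map $\iota_H$ underlies no morphism of framed $E_2$-algebras.
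\end{enumerate}
\end{theorem}

Thus the dimension ranges for existence are optimal. We do not know whether the bounds on the amplitude of $W$ are needed for balanced $H$. When $2$ is not invertible, we have not compared the inner term in $\nu_H$ with $\alpha$-symmetry.

\subsection{Outline of the proof}
We work in a category in which linear duals remember their topology. There the neighborhood of infinity of a CY category is an idempotent algebra, so the cyclic Deligne conjecture makes $\Rh$ a framed $E_2$-algebra (Section \ref{sec:infinity}). In Section \ref{sec:relation} we construct $\iota_H$, identify the product it induces, and show that it is equivariant. Section \ref{sec:lifting} restricts the operations of $\Rh$ along $\iota_H$, one arity at a time. Each new input raises the connectivity of the coefficients of the obstruction by $n-1$, and the dimension of the space of operations by $2$. In the borderline case $n=3$, one more degree is gained by dividing out the rotations.

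\subsection{Relation to existing work}
The idea of placing the dual of $\Cb$ inside an algebra at infinity, and killing the defect of associativity by degree, is taken from \cite{RTW}. Cieliebak and Oancea use a similar cone in Floer theory \cite{CO}. Latschev and Oancea \cite{LO} prove the BV relation on reduced symplectic homology of strongly essential Weinstein domains of dimension $2n\ge8$, and they predict an algebraic counterpart in the setting of \cite{RTW}. For Frobenius models, BV coalgebras on homology go back to \cite{CG}. Our description of $\lambda_H$ is close to that of Naef and Safronov \cite{NS}. See \cite{NS,RT} for comparisons of algebraic and geometric coproducts.

Efimov \cite{Ef} introduced the neighborhood of infinity and indicated the $E_2$-structure and the circle action on its Hochschild complexes. Treating it as an idempotent algebra follows the treatment of $\mathbb Z((T^{-1}))$ by Clausen and Scholze \cite{CS}; solid versions of categorical punctures are studied in \cite{Ga}. Our main external tools are the cyclic Deligne conjecture of Brav and Rozenblyum \cite{BR} and the theory of traces of \cite{HSS}.

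\subsection*{Conventions}
Gradings are homological, $\Sigma$ raises degrees by one, and ``$c$-connective'' means that homology vanishes below degree $c$. Everything is derived, and $D(\kk)$ is the derived $\infty$-category. Coalgebras have no counit, and morphisms out of $N$ are non-unital. The derived category of a smooth dg category is generated by finitely many representable modules. By Morita invariance we may therefore assume that $A$ is a dg algebra.

\section{Chern character and coproduct}

\subsection{Continuous duals}
Fix an uncountable regular cardinal $\kappa$ such that $A$ and $W$ belong to the subcategory $\mathcal D\subset D(\kk)$ of $\kappa$-compact objects. Set $\V=\operatorname{Ind}(\mathcal D^{op})$. This is a stable presentably symmetric monoidal $\infty$-category. Its compact objects are the images $U^\vee$ of the objects $U\in\mathcal D$, and its unit is $\one=\kk^\vee$. We identify $D(\kk)$ with the localizing subcategory generated by $\one$. For $U,U'\in\mathcal D$ and $L\in D(\kk)$ we have
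\begin{equation}\label{eq:V}
U^\vee\otimes U'^\vee=(U\otimes U')^\vee,\qquad \Hom(U^\vee,U'^\vee)=\Hom(U',U),\qquad \Hom(U^\vee,L)=U\otimes L.
\end{equation}
The first two formulas hold by definition. The third holds because both sides preserve colimits in $L$. By the first two, \emph{an algebra structure on $U^\vee$ over an operad is the same as a coalgebra structure on $U$}.

Testing against compact objects shows that the internal hom $\iHom(U,U'^\vee)$ is $(U\otimes U')^\vee$. Hence
\begin{equation}\label{eq:compact}
U^\vee=\iHom(U,\one),\qquad U^\vee\otimes K\xrightarrow{\ \simeq\ }\iHom(U,K)\quad\text{for compact }K\in\V.
\end{equation}
The homology of an object of $\V$ will mean the homology of $\Hom(\one,-)$.

\subsection{Chern character}
From now on modules and bimodules take values in $\V$. We write $XY=X\otimes_AY$, use the same notation for morphisms, and put $T(X)=C_*(A,X)$. The functor $X\mapsto T(X\,-)$ identifies bimodules with colimit-preserving $\V$-linear functors from bimodules to $\V$. So maps of bimodules, and homotopies between them, can be specified as $\V$-linear natural transformations.

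Let $A$ be smooth, with inverse dualizing bimodule $A^!$. Then $C^*(A,X)=T(A^!X)$. Let $\co\in T(A^!)$ correspond to the unit cochain. Evaluation on $\co$ identifies bimodule maps $A^!\to X$ with elements of $T(X)$.

Consider the counit $\eta\colon A\otimes C^*(A,Z)\to Z$ for $Z=Y\otimes X$ with its outer actions. It is a map $A\otimes XA^!Y\to Y\otimes X$ that respects four actions of $A$. Taking the trace over the two actions on $X$, the two on $Y$, or all four, gives natural maps
\[ c_X\colon XA^!\to T(X)\otimes A,\qquad c'_Y\colon A^!Y\to A\otimes T(Y), \]
\begin{equation}\label{eq:delta}
\delta_{X,Y}=T(c_XY)=T(Xc'_Y)\colon T(XA^!Y)\to T(X)\otimes T(Y).
\end{equation}
The Chern character of the diagonal is $E=\delta_{A,A}(\co)$.

We recall from \cite[\S2]{HSS} that the trace of the identity is a symmetric monoidal functor $\HH$ with values in objects of $\V$ with a circle action. It is defined on dualizable $\V$-linear categories and on functors $g$ that have a colimit-preserving $\V$-linear right adjoint $g^R$. We call such functors \emph{admissible}. The map $\HH(g)$ is
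\[ \tr(\id)\to\tr(g^Rg)=\tr(gg^R)\to\tr(\id). \]
The homotopy $\HH(g_2g_1)\simeq\HH(g_2)\HH(g_1)$ interchanges the unit of $g_2$ with the counit of $g_1$.

Let $\M$ and $\M^\vee$ be the categories of left and right $A$-modules. Then $\HH(\M)=C$ and $\HH(\M^\vee)=C^\rev$, where $\rev$ reverses the circle action. Smoothness says that $\coev\colon\V\to\M\otimes\M^\vee$, $\one\mapsto A$, is admissible. Its unit is $\co$ and its counit is $\eta$. Thus $\HH(\coev)$ lifts $E$ to $(C^\rev\otimes C)^{hS^1}$.

\begin{definition}\label{def:triv}
Let $W\to C$ be a map of complexes with cone $\Cb$. A \emph{trivialization} $H$ of $E$ onto $W$ is a lift of $E$ along $W\otimes W\to C\otimes C$, homotopy included. A \emph{cyclic} trivialization is, for an equivariant map $W\to C$, a lift along $(W^\rev\otimes W)^{hS^1}\to(C^\rev\otimes C)^{hS^1}$.
\end{definition}

\subsection{Coproduct}
A cochain $\varphi\in C^*(A,X)$ is a bimodule map $A\to X$, and $T(\varphi)$ is the cap product with it. Naturality gives homotopies
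\begin{equation}\label{eq:yoneda}
\delta_{A,Y}(\varphi)\simeq(\id\otimes T\varphi)E,\qquad \delta_{X,A}(\varphi)\simeq(T\varphi\otimes\id)E.
\end{equation}
Combined with $H$, these give natural nullhomotopies $h_1$ and $h_2$ of
\[ \delta_{A,Y}\colon C^*(A,Y)\to\Cb\otimes T(Y)\quad\text{and}\quad\delta_{X,A}\colon C^*(A,X)\to T(X)\otimes\Cb. \]
For $X=Y=A$ we get two nullhomotopies of one map $C^*(A,A)\to\Cb\otimes\Cb$. Their difference is a map $\Sigma C^*(A,A)\to\Cb\otimes\Cb$. Up to Koszul signs it is
\[ \widetilde\lambda_H(\varphi)=G(\varphi)-(T\varphi\otimes\id-\id\otimes T\varphi)H, \]
where $G$ is the concatenation of the homotopies \eqref{eq:yoneda}. This is the formula of \cite[\S3.2]{RTW}. In Appendix \ref{app} we check that $G$ is the homotopy drawn there.

A \emph{weak CY structure} of dimension $n$ is a class $\omega\in H_n(C)$ that defines an equivalence $\Sigma^nA^!\simeq A$. A \emph{CY structure} is a lift of such a class to $C^{hS^1}$. Over a field of characteristic zero, the nondegenerate pre-CY structures used in \cite{RTW} give CY structures, and conversely \cite[\S2.2.3]{RTW}.

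Fix a weak CY structure. Capping with $\omega$ identifies $C^*(A,X)$ with $\Sigma^{-n}T(X)$, and in particular $R=C^*(A,A)$ with $\Sigma^{-n}C$. This turns $\widetilde\lambda_H$ into the \emph{loop coproduct}
\[ \lambda_H\colon\Sigma^{n-1}C\to(\Sigma^{n-1}\Cb)^{\otimes2}. \]
Connectivity of $A$ is not used before Section \ref{sec:lifting}.

\section{The formal punctured neighborhood of infinity}\label{sec:infinity}

\subsection{Idempotence}
The right adjoint of $T$ is $\iHom(A,-)$. Let $\ev\colon T(A^\vee)\to\one$ be the counit. It identifies $C^*(A,A^\vee)$ with $C^\vee$ by $f\mapsto\ev\circ T(f)$. Composing $c_{A^\vee}$ and $c'_{A^\vee}$ with $\ev$ gives
\[ \varepsilon_1\colon\Gamma_1=A^\vee A^!\to A,\qquad\varepsilon_2\colon\Gamma_2=A^!A^\vee\to A. \]
Let $\Ah_i$ be the cone of $\varepsilon_i$. Applying $\Hom(\one,-)$ recovers the two one-sided versions of Efimov's bimodule $\Ah_\infty$.

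\begin{lemma}\label{lem:torsion}
Let $X$ be a left module whose underlying object of $\V$ is compact. Then $X$ is compact in $\M$, and $\varepsilon_1X\colon\Gamma_1X\to X$ is an equivalence. The same holds for right modules and $\varepsilon_2$.
\end{lemma}
\begin{proof}
By smoothness, $X=A\otimes_AX$ lies in the thick subcategory generated by the compact module $A\otimes X$. On underlying objects, $\varepsilon_1X$ is the restriction $C^*(A,X\otimes A^\vee)\to X\otimes A^\vee$ followed by evaluation at $1\in A$. It therefore factors as
\[ C^*(A,X\otimes A^\vee)\to C^*(A,\iHom(A,X))=\iHom_A(A,X)=X. \]
The first arrow is an equivalence by \eqref{eq:compact}. The case of right modules is symmetric.
\end{proof}

The weak CY structure gives $\Gamma_i\simeq\Sigma^{-n}A^\vee$, which is compact in $\V$. By the lemma, both arrows in
\begin{equation}\label{eq:span}
\Gamma_1\xleftarrow{\ \Gamma_1\varepsilon_2\ }\Gamma_1\Gamma_2\xrightarrow{\ \varepsilon_1\Gamma_2\ }\Gamma_2
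\end{equation}
are equivalences over $A$. Let $\Gamma$ be the pushout of \eqref{eq:span}. The cone of $\Gamma\to A$ is $\Ah=\Ah_1\Ah_2$, and we obtain compatible equivalences
\[ \Gamma_1\simeq\Gamma\simeq\Gamma_2,\qquad \Ah_1\simeq\Ah\simeq\Ah_2. \]
Moreover $\Ah\Gamma=0=\Gamma\Ah$, so both maps $\Ah\to\Ah\Ah$ are equivalences. Hence $\Ah\otimes_A-$ is a localization of $\M$ \cite[Proposition 5.2.7.4]{Lu}, and $\Ah$ is an idempotent algebra. Let $\Mh$ be the image of the localization and $\M_c$ its kernel. Both are $\V$-linear retracts of $\M$, so they are dualizable. The functors in
\begin{equation}\label{eq:loc}
\M_c\xrightarrow{\ i\ }\M\longrightarrow\Mh
\end{equation}
are admissible, and $i^R=\Gamma\otimes_A-$.

\subsection{The algebra at infinity}
Let $\Rh\in\V$ be the $E_2$-algebra of Hochschild cochains of $\Mh$. It is the endomorphism object of the bimodule $\Ah$, so idempotence gives $\Rh=C^*(A,\Ah)$. The product $f\cdot g$ is the composite of $fg\colon A\to\Ah\Ah$ with $\Ah\Ah\simeq\Ah$. There is an exact triangle
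\begin{equation}\label{eq:triangle}
R\longrightarrow\Rh\xrightarrow{\ q\ }\Sigma C^*(A,\Gamma_1)=\Sigma^{1-n}C^\vee .
\end{equation}
The map $q$ is $R$-linear, where $R$ acts on $C^\vee$ by the transposed cap product.

The endomorphism object of the functor $\M\to\Mh$ is also $\Rh$. So the relative Hochschild cochain algebra of this functor \cite[\S2.2]{BR} is $R\times_{\Rh}\Rh=R$. Consequently $R\to\Rh$ is a map of $E_2$-algebras, and $\M\to\Mh$ is $R$-linear.

We use the following results, which hold over any presentably symmetric monoidal base.

\begin{theorem}[Brav--Rozenblyum \cite{BR}]\label{thm:BR}
A unital framed $E_2$-algebra is equivalent to the following data: an $E_2$-algebra $B$, a circle-equivariant module over $\HH(B)$, and an invariant vector, capping with which identifies $B$ with the module. In particular, the Hochschild cochains of a dualizable category $\mathcal X$ with a smooth CY structure $\omega$ of dimension $n$ form a framed $E_2$-algebra, with module $\Sigma^{-n}\HH(\mathcal X)$ and vector $\omega$.
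\end{theorem}

\begin{corollary}\label{cor:framed}
A CY structure on $A$ makes $\Rh$ a framed $E_2$-algebra in $\V$, with the circle action of $\Sigma^{-n}\HH(\Mh)$.
\end{corollary}
\begin{proof}
Push $\omega$ forward to $\HH(\Mh)^{hS^1}$. By idempotence, the Hochschild chains and cochains of $\Ah$ with coefficients in an $\Ah$-bimodule agree with those of $A$. So capping with $\omega$ is an equivalence for all coefficients. This says that $\Mh$ is smooth and that $\omega$ is nondegenerate.
\end{proof}

\section{Relation between the product at infinity and the coproduct}\label{sec:relation}

\subsection{Two lifts}
Let $j\colon N\to\Sigma^{1-n}C^\vee$ be dual to $C\to\Cb$. The map $\Cb^\vee\to C^\vee$ corresponds to a bimodule map $u\colon\Cb^\vee\otimes A\to A^\vee$. By naturality of $\delta$, the composite $\varepsilon_1\circ uA^!$ corresponds to the natural transformation
\[ \Cb^\vee\otimes T(A^!Y)\xrightarrow{\ \delta_{A,Y}\ }\Cb^\vee\otimes\Cb\otimes T(Y)\longrightarrow T(Y). \]
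Thus $h_1$ is a nullhomotopy of $\varepsilon_1\circ uA^!$. Likewise $h_2$ is a nullhomotopy of $\varepsilon_2\circ A^!u$. In other words, we have two morphisms of arrows
\begin{equation}\label{eq:arrows}
(\Cb^\vee\otimes A^!\to0)\longrightarrow(\Gamma_i\to A),\qquad i=1,2.
\end{equation}
On cones they give maps $\Sigma\Cb^\vee\otimes A^!\to\Ah_i$. Since $A^!=\Sigma^{-n}A$, these are maps $\iota_1,\iota_2\colon N\to\Rh$.

\subsection{The compatibility relation}
The next statement is an invariant form of \cite[Proposition 6.7]{RTW}.

\begin{proposition}\label{prop:compat}
After multiplying $q,\iota_1,\iota_2$ by universal signs, we have
\[ q\iota_1\simeq j\simeq q\iota_2,\qquad q\circ(\iota_1\cdot\iota_2)\simeq\lambda_H^\vee . \]
\end{proposition}
\begin{proof}
It is enough to prove the three identities up to sign, since the three available signs adjust them independently.

Apply $\Sigma^nT$ to \eqref{eq:span}, and use $\Sigma^nA^!=A$ to remove one factor $A^!$ from each term. The two ways of doing so in the middle term differ by the symmetry of $\Sigma^{-n}\kk\otimes\Sigma^{-n}\kk$, which is a sign. By \eqref{eq:delta}, the result is, up to signs,
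\[ T(A^\vee)\xleftarrow{\ (\id\otimes\ev)\delta\ }T(A^\vee A^!A^\vee)\xrightarrow{\ (\ev\otimes\id)\delta\ }T(A^\vee),\qquad\delta=\delta_{A^\vee,A^\vee}. \]
After composition with $\ev$, both arrows become $(\ev\otimes\ev)\delta$. This defines a functional $\tau\colon\Sigma^nT(\Gamma)\to\one$ on the pushout, which restricts to $\pm\ev$ on each of $\Gamma_1$ and $\Gamma_2$. If $\partial\colon\Ah\to\Sigma\Gamma$ is the boundary map, it follows that
\begin{equation}\label{eq:q}
q(f)=\pm\,\tau\circ T(\partial f).
\end{equation}
Since $\partial\iota_1=uA^!$ and $\partial\iota_2=A^!u$, we get $q\iota_i=\pm j$.

Now tensor the two morphisms \eqref{eq:arrows} over $A$. We obtain a morphism of squares. Its source has $(\Cb^\vee)^{\otimes2}\otimes A^!A^!$ in the initial corner and zero elsewhere. Its target has corners $\Gamma_1\Gamma_2,\Gamma_1,\Gamma_2,A$. The induced map on total cones is $\iota_1\cdot\iota_2$. So $\partial(\iota_1\cdot\iota_2)$ is the suspension of the induced map on pushouts.

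By \eqref{eq:q}, $q(\iota_1\cdot\iota_2)$ is therefore the difference of two nullhomotopies of
\[ (\Cb^\vee)^{\otimes2}\otimes T(A^!)\xrightarrow{\ T(uA^!u)\ }T(A^\vee A^!A^\vee)\xrightarrow{\ (\ev\otimes\ev)\delta\ }\one . \]
As $\delta$ is natural in both variables, this composite is the pairing with $\delta_{A,A}$. One nullhomotopy is $h_1$ at $Y=A^\vee$, precomposed with $u$ and followed by $\ev$. As $h_1$ is natural in $Y$, this is the pairing with $h_1$ at $Y=A$. In the same way, the other is the pairing with $h_2$ at $X=A$. Their difference is the pairing with $\widetilde\lambda_H$.
\end{proof}

\begin{definition}
Set $\iota_H=\frac12(\iota_1+\iota_2)$ if $2$ is invertible in $\kk$, and $\iota_H=\iota_1$ otherwise. Define $\nu_H\colon\Sigma^{n-1}C\to(\Sigma^{n-1}\Cb)^{\otimes2}$ by $\nu_H^\vee=q\circ(\iota_H\cdot\iota_H)$.
\end{definition}

Since $q(\iota_2-\iota_1)=0$, the difference $\iota_2-\iota_1$ lifts to a map $s\colon N\to R$. By \eqref{eq:V}, this is a class $s=s'\otimes s''\in H_1(\Cb\otimes C)$.

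\begin{corollary}\label{cor:nu}
If $2$ is invertible, then $\nu_H=\frac12(\lambda_H+\sigma\lambda_H)$. Otherwise $\nu_H(x)=\lambda_H(x)\pm(x\cdot s'')\otimes s'$, where the dot is the loop product.
\end{corollary}
\begin{proof}
The map $s\cdot s$ factors through $R$, so $q(\iota_1\cdot\iota_1+\iota_2\cdot\iota_2)=q(\iota_1\cdot\iota_2+\iota_2\cdot\iota_1)$. The first formula follows because $\Rh$ is homotopy commutative. The second follows from $\iota_1\cdot\iota_1=\iota_1\cdot\iota_2-\iota_1\cdot s$ and the $R$-linearity of $q$.
\end{proof}

\subsection{Circle actions}

\begin{lemma}\label{lem:e}
The evaluation functor $e\colon\M^\vee\otimes\M_c\to\V$ is admissible, with right adjoint $A^\vee\otimes-$ and counit $\ev$.
\end{lemma}
\begin{proof}
The source is the category of bimodules $X$ with $\Ah X=0$, and $e$ is the restriction of $T$. This category is generated by the objects $\Gamma\otimes K\otimes A$ with $K\in\V$ compact. They are compact by Lemma \ref{lem:torsion}, and so are their images $\Gamma\otimes K$. Hence $e^R$ preserves colimits.

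For compact $K$, the bimodule $\iHom(A,K)=A^\vee\otimes K$ lies in the source, again by Lemma \ref{lem:torsion}. So it equals $e^R(K)$. Thus the canonical map $e^R(\one)\otimes K\to e^R(K)$ is an equivalence for compact $K$, and then for all $K$.
\end{proof}

Give $N$ the circle action contragredient to that on $\Sigma^{n-1}\Cb^\rev$. A rotation then acts on $N$ by the transpose of its action on $\Cb$. So, on the coalgebra side, this is the action of Connes.

\begin{proposition}\label{prop:equiv}
If $A$ is CY and $H$ is cyclic, then $\iota_1$, $\iota_2$ and $\iota_H$ lift canonically to equivariant maps $N\to\Rh$.
\end{proposition}
\begin{proof}
By \cite[Theorem 3.4]{HSS}, applying $\HH$ to \eqref{eq:loc} gives an exact triangle of objects with circle action. Its underlying triangle is $T(\Gamma_1)\to T(A)\to T(\Ah_1)$.

The inclusion $i$ is the composite of admissible functors
\[ \M_c\xrightarrow{\ \coev\otimes\id\ }\M\otimes\M^\vee\otimes\M_c\xrightarrow{\ \id\otimes e\ }\M. \]
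So $\HH(i)$ is equivariantly homotopic to contraction with $E$ along the equivariant pairing $\HH(e)\colon C^\rev\otimes\HH(\M_c)\to\one$. We now identify this pairing and this homotopy after forgetting the actions.

By Lemma \ref{lem:e}, composing the two adjunctions gives $ii^R=A^\vee A^!\otimes_A-$. The counit is $\eta$ followed by $\ev$, which is $\varepsilon_1$. The partial trace over $\M_c$ of the unit of $e$ is a bimodule map $v\colon\HH(\M_c)\otimes A\to A^\vee$, and $\HH(e)=\ev\circ T(v)$. The unit of $i$ is that of $\coev$ followed by that of $e$. Its trace is therefore
\[ \HH(\M_c)\xrightarrow{\ \co\ }\HH(\M_c)\otimes T(A^!)\xrightarrow{\ T(vA^!)\ }T(\Gamma_1)=C^\vee . \]
This map is adjoint to $\HH(e)$, and it is an equivalence because $i$ is fully faithful. Hence $\HH(\M_c)\simeq(C^\rev)^\vee$ equivariantly, and $v$ restricts to $u$ on $\Cb^\vee$. The homotopy between $\HH(i)$ and contraction with $E$ interchanges the unit of $e$ with $\eta$. That is, it is the naturality square of $\delta_{-,A}$ at $v$, evaluated on $\co$.

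A cyclic $H$ thus gives an equivariant nullhomotopy of $\HH(i)$ on $(\Cb^\rev)^\vee$. By the previous paragraph, its underlying nullhomotopy is the one used in \eqref{eq:arrows}, evaluated on $\co$. The resulting equivariant map $\Sigma(\Cb^\rev)^\vee\to\HH(\Mh)$ lifts $\Sigma^n\iota_1$.

For right modules, the same argument lifts $\Sigma^n\iota_2$ to an equivariant map $\Sigma\Cb^\vee\to\HH(\Mh^\vee)=\HH(\Mh)^\rev$. Here we use that $\Ah_1$ and $\Ah_2$ are the same algebra. Reversing both actions gives the claim for $\iota_2$, and hence for $\iota_H$.
\end{proof}

\section{Lifting the higher operations}\label{sec:lifting}

\subsection{Obstruction theory}
Let $F$ be the Fulton--MacPherson model of the non-unital $E_m$-operad; see \cite{Sa}. Here $F(1)$ is a point. For $r\ge2$, $F(r)$ is a compact manifold with corners of dimension $mr-m-1$, on which the symmetric group $S_r$ acts freely. As an operad of sets, $F$ is free on the interiors, and $\partial F(r)$ consists of the composites. For $m=2$ the circle acts on $F$ by rotation, and framed $E_2$-algebras are circle-equivariant $F$-algebras \cite{SW}. We put $\mathsf G=S^1$ in the framed case and $\mathsf G=1$ otherwise.

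\begin{lemma}\label{lem:tower}
Let $B$ be a $\mathsf G$-equivariant $F$-algebra in $\V$. Let $\iota\colon N\to B$ be a $\mathsf G$-equivariant map with cone $P$, and set $K_r=\Hom(N^{\otimes r},P)$. Let $\mathcal L$ be the space of $\mathsf G$-equivariant $F$-algebra structures on $N$ together with an enhancement of $\iota$ to a morphism. Then $\mathcal L=\lim_r\mathcal L_r$, where $\mathcal L_1$ is a point and $\mathcal L_r$ is the fiber over $0$ of a map
\[ \mathcal L_{r-1}\to\Omega^\infty O_r,\qquad O_r=C^*\big(F(r),\partial F(r);K_r\big)^{h(\mathsf G\times S_r)}. \]
Suppose that $K_r$ is $c$-connective. Then $O_r$ is $(c-mr+m+1)$-connective in the unframed case. It is $(c-2r+4)$-connective in the framed case if $\mathbb Q\subset\kk$.
\end{lemma}
\begin{proof}
First let $\mathsf G=1$. Then $\mathcal L$ is the space of lifts of $F\to\End(B)$ to the endomorphism operad of the arrow $\iota$. In arity $r$, that operad is
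\[ \operatorname{Map}(N^{\otimes r},N)\times_{\operatorname{Map}(N^{\otimes r},B)}\operatorname{Map}(B^{\otimes r},B), \]
which is the fiber of $\End(B)(r)\to\Omega^\infty K_r$.

Let $F_r\subset F$ be the suboperad generated in arities $\le r$, and let $\mathcal L_r$ be the space of lifts over $F_r$. The operad $F_r$ is the pushout of $F_{r-1}$ along the cofibration of free operads generated by $\partial F(r)\subset F(r)$. A lift over $F_{r-1}$ gives an $S_r$-equivariant nullhomotopy over $\partial F(r)$ of the map $F(r)\to\Omega^\infty K_r$. This is a point of $\Omega^\infty O_r$. Extensions of the lift to $F_r$ are paths from that point to $0$.

In the framed case the circle acts on all these data and preserves each $F_r$. Taking homotopy fixed points, which commutes with limits, gives the stated tower.

In the unframed case, $O_r$ is a relative cochain complex of $F(r)/S_r$ with local coefficients $K_r$. This gives the first estimate. For $m=2$, the direction from the first point to the second is an equivariant map $F(r)\to S^1$, so the circle acts freely. The homotopy $S^1$-fixed points are therefore relative cochains on $F(r)/S^1$, which has dimension $2r-4$. Over $\mathbb Q$, taking homotopy $S_r$-fixed points preserves connectivity.
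\end{proof}

\subsection{Proofs of the main results}
Let $A$ be connective, and apply the lemma to $\iota_H\colon N\to\Rh$. Since $q\iota_H=j$, the triangle \eqref{eq:triangle} gives a triangle $\Sigma^{-n}C\to P\to\Sigma^{1-n}W^\vee$. By \eqref{eq:V} we obtain a triangle
\begin{equation}\label{eq:K}
\Sigma^{(r-1)(n-1)-1}\,\Cb^{\otimes r}\otimes C\longrightarrow K_r\longrightarrow\Sigma^{(r-1)(n-1)}\Hom(W,\Cb^{\otimes r}).
\end{equation}
In all our statements $C$ and $W$ are connective, and hence so is $\Cb$.

\begin{lemma}\label{lem:two}
If $n\ge3$ and $H$ is balanced, then $\iota_H\cdot\iota_H\colon N\otimes N\to\Rh$ maps to zero in $H_0(K_2)$.
\end{lemma}
\begin{proof}
For $r=2$ the first term of \eqref{eq:K} is $(n-2)$-connective. So $H_0(K_2)$ injects into $H_0$ of the third term. The image of our class there is the restriction of $\nu_H$ to $W$.
\end{proof}

Suppose that $W$ has amplitude $\le d$, where $d\ge1$. Then $K_r$ is $((r-1)(n-1)-d)$-connective by \eqref{eq:K}. By Lemma \ref{lem:tower}, $O_r$ is $o_r$-connective, where
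\[ o_r=\begin{cases}(r-1)(n-m-1)+1-d&\text{for }E_m,\\ (r-1)(n-3)+2-d&\text{for framed }E_2\text{ with }\mathbb Q\subset\kk.\end{cases} \]
If $o_r\ge1$, every point of $\mathcal L_{r-1}$ lifts to $\mathcal L_r$. If $o_r\ge2$ for all $r\geq 2$, the maps in the tower have connected fibers. The spaces $\mathcal L_r$ are then connected and the maps are surjective on $\pi_1$, so $\mathcal L$ is connected. A point of $\mathcal L$ is exactly a coalgebra structure on $\Sigma^{n-1}\Cb$ induced from infinity. Its dual product $\mu$ satisfies $j\mu=q(\iota_H\cdot\iota_H)=\nu_H^\vee$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:framed} and Proposition \ref{prop:equiv} put us in the framed case of Lemma \ref{lem:tower}. Since $F(2)=S^1$, we have $O_2=K_2^{hS_2}$. As $2$ is invertible, $H_0(O_2)$ injects into $H_0(K_2)$. The first obstruction maps to the class of $\iota_H\cdot\iota_H$, so it vanishes by Lemma \ref{lem:two}.

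Take $d=2n-5\ge1$. For $r\ge3$ we have $o_r\ge2(n-3)+2-d=1$. Hence $\mathcal L$ is nonempty. For uniqueness take $d=n-3\ge1$, so that $o_r\ge2$ for all $r\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
The Chern character with values in negative cyclic homology is additive and multiplicative. So the equivariant class of $E$ is an integral combination of the classes $[\id_x]\otimes[\id_y]$. It therefore has a cyclic trivialization onto the span $W$ of the identities, which has amplitude $0$. Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
For (1), taking $d=n-m-1\ge1$ gives $o_r\ge1$ for all $r\ge2$. Taking $d=n-m-2\ge1$ gives $o_r\ge2$.

For (2), Lemma \ref{lem:two} gives a product $\mu$ on $N$ with $\iota_H\mu\simeq\iota_H\cdot\iota_H$. By Proposition \ref{prop:equiv}, $\iota_H$ also commutes with the Connes operators. The map $C\to\Cb$ has a section, so $j=q\iota_H$ is a split monomorphism in the homotopy category of $\V$. Hence so is $\iota_H$. The BV identities hold for $\Rh$ in that category by Corollary \ref{cor:framed}, so they hold for $N$. Now dualize by \eqref{eq:V}.
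\end{proof}

\section{Examples}

We prove the three parts of Theorem \ref{thm:sharp} in turn. Throughout, $\kk$ is an infinite field and $A$ is a polynomial or Laurent polynomial algebra. The Koszul resolution shows that the diagonal has class zero in $K_0$. So there is a cyclic trivialization $H$ onto $W=0$.

We replace $H$ by $H+t\gamma$, with $t\in\kk$ and $\gamma\in H_1(C\otimes C)$. This is again cyclic if $\gamma$ comes from $(C^\rev\otimes C)^{hS^1}$. By \eqref{eq:arrows}, the map $\iota_i$ changes by $\pm t$ times contraction with the $i$th factor of $\gamma$. Thus $\iota_{H+t\gamma}=\iota_H+t\beta$ for a map $\beta\colon N\to R$, which is equivariant in the cyclic case. The product dual to $\nu_{H}$ changes by $t$ times
\[ \xi_1\circ\xi_2=\beta(\xi_1)\,\xi_2+\xi_1\,\beta(\xi_2), \]
where juxtaposition is the action of $R$ on $N$.

Associativity and the BV relation are quadratic in the product. So if one of them fails for $\circ$, it fails for $\nu_{H+t\gamma}$ for all but at most two values of $t$. We will also use the splitting $\Rh=R\oplus N$ given by $\iota_H$, with projections $\rho$ and $q$. The map $\rho_t=\rho-t\beta q$ annihilates $\iota_{H+t\gamma}$.

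In the first two examples the characteristic is zero. We identify $H_*(C)$ with differential forms and $H_*(R)$ with polyvector fields. For a monomial $f$, let $f^*$ be the dual functional on $A=\Omega^0$.

\subsection{The affine plane}
Let $A=\kk[x,y]$ with $\omega=dx\,dy$. We consider two gradings:
\begin{itemize}
\item $|x|=|y|=0$, so that $n=2$; put $f=x$ and $w=1$;
\item $|x|=-2$ and $|y|=n$, with $n\ge4$ even; put $f=x^{n/2}$ and $w=x^{n/2-1}$.
\end{itemize}
In both cases the CY dimension is $n$, and the Poisson bracket $\{f,y\}$ is a nonzero multiple of $w$.

Let $\gamma=f\otimes dy-df\otimes y$. It is the image of $f\otimes y$ under the Connes operator of $C^\rev\otimes C$, so it is an equivariant class. Take $\xi_1=f^*$, $\xi_2=y^*$ and $\xi_3=(wy^2)^*$. Then $\beta\xi_1$ and $\beta\xi_2$ are nonzero multiples of the Hamiltonian vector fields of $y$ and $f$, and $\beta\xi_3=0$.

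Each $\xi_i$ annihilates $w$. So $\xi_1\circ\xi_2$ and $\xi_2\circ\xi_3$ annihilate $df$ and $dy$, and lie in the kernel of $\beta$. Therefore
\[ (\xi_1\circ\xi_2)\circ\xi_3=0,\qquad\xi_1\circ(\xi_2\circ\xi_3)=\beta(\xi_1)\beta(\xi_2)\xi_3. \]
The value of the second functional on $y^2\omega$ is a nonzero multiple of $\xi_3(wy^2)=1$. This proves part (1).

\subsection{Affine 3-space}
Let $A=\kk[x,y,z]$ in degree zero, with $\omega=dx\,dy\,dz$. The contact form $\theta=dz+x\,dy$ satisfies $\theta\,d\theta=\omega$. Let $\pi$ be the bivector field corresponding to $\theta$. Take $\gamma=x\otimes\theta$ and $\xi=x^*+y^*$, so that $\beta\xi=\pm\pi/2$.

Let $\Delta$ be the transpose of the de Rham differential. The element $\xi$ is even and $\Delta\xi=0$. So the BV relation for $\circ$ would give
\[ \Delta((\xi\circ\xi)\circ\xi)=3\,\Delta(\xi\circ\xi)\circ\xi. \]
Here $\xi\circ\xi=\pm\pi\xi$. The left side vanishes, since $(\xi\circ\xi)\circ\xi$ is a functional on $\Omega^4=0$.

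The functional $\zeta=\Delta(\pi\xi)$ sends a one-form $\alpha$ to $\pm\xi(\theta\,d\alpha/\omega)$. In particular $\zeta(g\theta)=\pm\xi(g)$ for $g\in A$. Thus $\zeta(\theta)=0$, so $\beta\zeta=0$ and $\zeta\circ\xi=\pm\zeta\pi/2$. Its value on $y\omega$ is $\pm\xi(y)/2\ne0$. The BV relation fails.

Next consider $\rho_t[\iota_{H+t\gamma}\xi,\iota_{H+t\gamma}\xi]$, using the Gerstenhaber bracket of $\Rh$. It is a polynomial in $t$. The coefficient of $t^2$ is $\frac14[\pi,\pi]$ plus a trivector in the image of $\beta$. The first is a nonzero constant multiple of $\partial_x\partial_y\partial_z$, because $\theta\,d\theta=\omega$. The second is a constant multiple of $x\,\partial_x\partial_y\partial_z$. So for general $t$, the image of $\iota_{H+t\gamma}$ is not closed under the bracket. This proves part (2).

\subsection{Tori in positive characteristic}
Let $\kk$ have characteristic $p$. Let $M$ be the $n$-torus and $A=\kk[\mathbb Z^n]$. Then $D(A)$ is the category $\operatorname{Loc}(M)$ of local systems, and $C=C_*(LM)$. The constant loops form an equivariant summand $C_*(M)\subset C$, and $\omega=[M]$ is a CY structure \cite{BD}.

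We use an equivariant $p$th power, of the kind studied in \cite{Se,Ch}. In a framed $E_2$-algebra $B$, placing $p$ radially framed discs at the roots of unity gives a $\mathbb Z/p$-equivariant map $B^{\otimes p}\to B$. In the terms of Theorem \ref{thm:BR}, it is $B^{\otimes p}\to\HH(B)$ followed by capping with the invariant vector. Applying it to $b^{\otimes p}$ gives a natural operation
\[ \mathsf P\colon H_*(B)\to H_*(B^{t\mathbb Z/p}) \]
with values in Tate homology. It is additive, because the cross terms are transfers, and $\mathsf P(tb)=t^p\mathsf P(b)$.

Choose a nonzero class $a\in H^{n-1}(M;\mathbb F_p)$. View it in $H_*(R)\subset H_*(\Rh)$ through the action of $C^*(M)$ on $\operatorname{Loc}(M)$.

\begin{lemma}
The class $\mathsf P(a)$ is nonzero and lies in the summand $H_*(R^{t\mathbb Z/p})$.
\end{lemma}
\begin{proof}
We have $\operatorname{Loc}(M)=\operatorname{colim}_{z\in M}\operatorname{Loc}(\{z\})$ as $C^*(M)$-linear categories, and $\M\to\Mh$ is $C^*(M)$-linear. By \cite[\S2.3]{BR}, the maps
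\[ C_*(M)=\operatorname{colim}_z\HH(\operatorname{Loc}(\{z\}))\to C\to\HH(\Mh) \]
are maps of equivariant $\HH(C^*(M))$-modules. Both are split injective as maps of objects with circle action.

On the term indexed by $z$, the algebra $C^*(M)^{\otimes p}$ acts by evaluating every factor at $z$. Hence $a^{\otimes p}$ acts on $C_*(M)$ by cap product with its restriction to the diagonal. That restriction is the total Steenrod power $\operatorname{St}(a)\in H^*(M\times B\mathbb Z/p)$. So $\mathsf P(a)$ is the image of $\operatorname{St}(a)\frown[M]$.

The zeroth Steenrod operation is the identity. So the component of $\operatorname{St}(a)$ in $H^{n-1}(M)\otimes H^{(p-1)(n-1)}(B\mathbb Z/p)$ is $a$ times a generator. This component survives in Tate cohomology, and Poincar\'e duality finishes the proof.
\end{proof}

Let $\gamma=[\mathrm{pt}]\otimes(a\frown[M])$. It consists of constant loops, so it is equivariant. Choose a functional $\xi$ on $H_0(C)$, scaled so that $\beta\xi=a$. If $\iota_{H+t\gamma}$ were a morphism of framed $E_2$-algebras, then $\mathsf P(\iota_H\xi+ta)$ would lie in its image. We would get
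\[ 0=\rho_t\mathsf P(\iota_H\xi+ta)=\rho\,\mathsf P(\iota_H\xi)-t\,\beta q\,\mathsf P(\iota_H\xi)+t^p\,\mathsf P(a). \]
By the lemma, this holds for at most $p$ values of $t$. This proves part (3).

\appendix
\section{Comparison with the explicit diagrams}\label{app}

We check that the homotopy $G$ of \cite[\S3.2]{RTW} is the concatenation of the homotopies \eqref{eq:yoneda}, with the two outputs listed in matching order.

In \cite{RTW}, $\co$ is a cycle in a bar complex, with one leg in $A$ and one in $A^!$. The map $\eta\colon A\otimes A^!\to A\otimes A$ is represented by a homotopy-coherent pairing, and $E$ is obtained by applying it to $\co$. Let $l_\varphi$ and $r_\varphi$ be the bimodule maps given by multiplication with a cochain $\varphi$ on the left and on the right. Then $G(\varphi)$ has four terms:
\begin{itemize}
\item the first and third insert $\varphi$ into a higher component of $\eta$;
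\item the second applies the standard homotopy $b_\varphi\colon l_\varphi\simeq r_\varphi$ to the $A$-leg of $\co$;
\item the fourth applies the standard homotopy between the left and right cap products to one factor of $E$.
\end{itemize}

Replace the two legs by cofibrant resolutions, pull back $\eta$, and lift $\co$ and $b_\varphi$. Changing $\co$ or $\eta$ by a boundary changes the pair $(E,G)$ by a homotopy \cite[\S3.3]{RTW}. So we may assume that $\eta$ is strict. The first and third terms then vanish. Capping one factor of $E$ with $\varphi$ from the left equals the trace of $l_\varphi$, and capping the other from the right equals the trace of $r_\varphi$.

These two equalities hold for $\varphi\in C^*(A,X)$ with arbitrary coefficients $X$, and the two traces are then bar models of $\delta_{A,X}$ and $\delta_{X,A}$. The homotopy $b_\varphi$, between maps $A\to X$, is also defined naturally in $X$. So is the homotopy between the cap products. Both vanish for $\varphi=1$. By the Yoneda lemma, a natural homotopy between natural transformations out of $C^*(A,-)$ is determined by its value at $1$. These are therefore the homotopies given by naturality, and $G$ is the concatenation of \eqref{eq:yoneda}.

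\end{document}
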